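\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newcommand{\rl}{{\mathbb{R}}}
\newcommand{\cx}{{\mathbb{C}}}
\newcommand{\e}{\varepsilon}
\newcommand{\dist}{{\mathrm{dist}}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}
\title{Rational approximation and explicit surfaces in $\cx^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Shafikov and Sukhov, the rational combinations of two suitable smooth functions
are dense among the continuous functions on any closed surface other than $S^2$ and $\rl P_2$;
on these two surfaces density holds up to a change of variable. We give an elementary proof,
based on explicit formulas and on approximation in one complex variable.
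\end{abstract}

\maketitle

\section{Introduction}

This note is about generating the continuous functions on a closed surface from two smooth ones.
The torus $\{|z|=|w|=1\}\subset\cx^2$ is the basic example. There $\bar z=1/z$ and $\bar w=1/w$,
so the Stone--Weierstrass theorem shows that rational functions of $z$ and $w$ are dense. We use
the same idea, one level set at a time, to give a short proof of the following theorem of Shafikov
and Sukhov~\cite{SS}. All surfaces are assumed connected.

\begin{theorem}\label{t.main}
For every smooth compact surface $S$ without boundary there is a smooth map
$f=(f_1,f_2):S\to\cx^2$ with the following property. Given a continuous function $F:S\to\cx$, one
can find rational functions $R_n=P_n/Q_n$ on $\cx^2$ such that:
\begin{itemize}
\item[(i)] None of the functions $Q_n\circ f$ has a zero on $S$.
\item[(ii)] If $S$ is neither $S^2$ nor $\rl P_2$, then $R_n\circ f\to F$ uniformly.
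\item[(iii)] If $S=S^2$, then $R_n\circ f\to F\circ\tau$ uniformly, for a rotation $\tau$ that
depends on $F$.
\item[(iv)] If $S=\rl P_2$, then $R_n\circ f\to F\circ\tau$ uniformly, for a smooth diffeomorphism
$\tau$ that depends on $F$.
\end{itemize}
\end{theorem}

The proof in~\cite{SS} starts from the singular Lagrangian surfaces of Givental~\cite{Giv} and
Nemirovski--Siegel~\cite{NS}. It establishes their rational convexity by the method of
Duval--Sibony~\cite{DS} and Gayet~\cite{G}, using the local polynomial convexity of the open
Whitney umbrella, and concludes with the theorems of O'Farrell--Preskenis--Walsh and Oka--Weil.
We use none of these results. Our analytic tools are the Stone--Weierstrass theorem, the
Cauchy--Green formula, and Lavrentiev's theorem on polynomial approximation in the plane. The
construction also gives a little more: $f$ is a smooth embedding in case~(ii), and an immersion
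with one double point in cases (iii) and~(iv).

The surfaces are described in Section~2. The orientable ones of genus at least two are double
branched covers of the torus. The nonorientable ones are obtained from a Whitney sphere by
inserting small copies of a cylinder and of a M\"obius band, both of the form
$(\gamma\cos\phi,\bar\gamma\sin\phi)$. On these two models the polynomial $zw$ is real and its
level sets contain no loops. We deduce in Section~3 that polynomials are dense on compact parts
of the models. In Section~4 the polynomial $z^2+w^2$ is used to pass from the models to the
whole surface.

Approximation along level sets goes back to Shilov and Bishop~\cite{B}; see also
\cite[pp.~13--14]{St}. Izzo and Stout~\cite{IS} combined it with connected sums along flat totally
real discs to construct surfaces in $\cx^3$, and Gorai and Mondal~\cite{GM} used level sets to
study discs in Levi-flat hypersurfaces. The fibration of the Whitney sphere by $z^2+w^2$ is
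familiar in symplectic geometry. Our cylinder is the handle of Lagrangian surgery~\cite{P} with
one coordinate conjugated, and our M\"obius band is a form of the real blow-up of the plane.
The change of variable in (iii) and (iv) is handled as in~\cite{SS}. Smooth rationally convex
orientable surfaces of every positive genus were constructed by Dimitroglou Rizell and
Lawrence~\cite{DL}, using holomorphic fillings and symplectic methods.

Closest in its tools is the preprint~\cite{BS} of Broemeling and Shafikov, which aims at
continuous, rather than smooth, generators for all surfaces. As written, its argument has a gap.
The faces of a cell decomposition are mapped there to cones whose cross-sections are Jordan
curves in complex lines. Such a curve is contractible in the surface. By the argument principle,
every rational function with poles off the surface is then holomorphic inside the curve, so these
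functions cannot be dense.

\section{Embeddings and immersions of surfaces}

Let $(z,w)$ be the coordinates in $\cx^2$, and put
$$
q=z^2+w^2,\qquad \Pi=\rl^2\cup i\rl^2,\qquad e(\phi)=(\cos\phi,\sin\phi),\quad
\phi\in\rl/2\pi\mathbb Z .
$$

\medskip
\noindent{\it Orientable surfaces.}
Let $T_1=\{|z|=|w|=1\}$, and for $g\ge2$ let
\begin{equation}\label{e.T}
T_g=\{\,|z|=1,\ |w^2-z^{g-1}-1|=1\,\}.
\end{equation}
With $u=w^2-z^{g-1}-1$, this is the set $w^2=1+z^{g-1}+u$ over the torus $|z|=|u|=1$. The
right-hand side vanishes exactly when $\{z^{g-1},u\}=\{e^{2\pi i/3},e^{-2\pi i/3}\}$, that is, at
$2g-2$ points. At these points its angular derivatives $i(g-1)z^{g-1}$ and $iu$ are linearly
independent over $\rl$. So $T_g$ is a smooth submanifold of $\cx^2$ and a double cover of the torus
with $2g-2$ branch points. It is therefore connected and orientable, with Euler
characteristic $2-2g$.

\medskip
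\noindent{\it The Whitney sphere.}
Fix a smooth function $\theta:\rl\to[0,\pi/2]$ with $\theta=0$ on $(-\infty,-\frac12]$,
$\theta=\pi/2$ on $[\frac12,\infty)$, and $\theta'>0$ in between. The curves
$$
a(s)=\sqrt{1-s^2}\,e^{i\theta(s)}\quad(|s|<1),\qquad
b(s)=\sqrt{1+s^2}\,e^{i\theta(s)}\quad(s\in\rl)
$$
are injective and regular, and lie in the closed first quadrant with the origin removed. For
$\lambda$ in that set, the point $p=\lambda e(\phi)$ determines $\lambda=\sqrt{q(p)}$ and
$e(\phi)=p/\lambda$ smoothly. Hence $a(s)e(\phi)$ and $b(s)e(\phi)$ are injective immersions of
cylinders.

Let $W$ be the image of the unit sphere $S^2\subset\rl^3$ under the map
$$
(x_1,x_2,x_3)\mapsto e^{i\theta(x_3)}(x_1,x_2).
$$
This map equals $a(x_3)e(\phi)$ off the poles, and $(x_1,x_2)$ or $i(x_1,x_2)$ near them. It is thus
an immersion that identifies the two poles and no other points. Since
$q=(1-x_3^2)e^{2i\theta(x_3)}$ on $W$, the set $\Gamma=q(W)$ has area zero, and
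\begin{equation}\label{e.fib}
W\cap q^{-1}(\zeta)\subset\sqrt\zeta\,\rl^2\quad(\zeta\in\Gamma),\qquad
W\cap\{|q|<\tfrac34\}=\Pi\cap\{|q|<\tfrac34\}.
\end{equation}

\medskip
\noindent{\it Two local models.}
Fix a smooth even function $\beta:\rl\to[0,1]$, supported in $[-1,1]$ and equal to a positive
constant near $0$, such that
\begin{equation}\label{e.beta}
|\beta(s)\beta'(s)|<|s|\quad\text{for } s\ne0 .
\end{equation}
A small multiple of a standard cut-off function will do. Consider the map
\begin{equation}\label{e.Psi}
\Psi(s,\phi)=(\gamma\cos\phi,\ \bar\gamma\sin\phi),\qquad (s,\phi)\in\rl\times\rl/2\pi\mathbb Z .
\end{equation}
Denote its image by $H$ when $\gamma=b(s)$, and by $M$ when $\gamma=s+i\beta(s)\cos\phi$. In both
cases $|\Psi|=|\gamma|$, so $\Psi$ is proper. Let $B$ be the closed ball of radius $2$ about the
origin.

In the first case $\Psi$ is $b(s)e(\phi)$ with the second coordinate conjugated, so $H$ is an
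embedded cylinder. Its two ends are
\begin{equation}\label{e.ends}
\Psi=\sqrt{1+s^2}\,e(\phi)\quad(s\le-\tfrac12),\qquad
\Psi=i\sqrt{1+s^2}\,e(-\phi)\quad(s\ge\tfrac12).
\end{equation}
Thus $H$ coincides with $\Pi$ outside $B$, and $H\cap B$ is a compact cylinder.

In the second case
$$
\Psi=s\,e(\phi)+\tfrac i2\,\beta(s)\,(1+\cos2\phi,\,-\sin2\phi).
$$
This is invariant under $(s,\phi)\mapsto(-s,\phi+\pi)$, and so is defined on the open M\"obius band.
The real part embeds the complement of the core circle $s=0$ in $\rl^2\setminus\{0\}$. It vanishes
on the core, which is embedded by the imaginary part. Along the core $\partial_s\Psi$ is real,
$\partial_\phi\Psi$ is purely imaginary, and neither vanishes. So $M$ is an embedded M\"obius band.
It coincides with $\rl^2$ outside $B$, and $M\cap B$ is a compact M\"obius band.

\medskip
\noindent{\it Inserting the models.}
Let $k\ge0$. Choose numbers $0=t_0<t_1<\dots<t_k<\frac12$ and pairwise disjoint closed discs
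$D_j\subset\{|\zeta|<\frac34\}$ centred at $t_j^2$. Put $V_j=q^{-1}(D_j)$. By~\eqref{e.fib}, $W$
coincides with $\Pi$ in $V_0$. It coincides with $\rl^2$ in $V_j$ for $j\ge1$, because $q\le0$ on
$i\rl^2$. Take $\e>0$ so small that each ball $(t_j,0)+\e B$ lies in the interior of $V_j$. Let
$Y_0$ be either $\Pi$ or $\e H$, let $Y_j=(t_j,0)+\e M$ for $j\ge1$, and define
\begin{equation}\label{e.X}
X=\Bigl(W\setminus\bigcup_{j=0}^kV_j\Bigr)\cup\bigcup_{j=0}^k\,(Y_j\cap V_j).
\end{equation}
This compact set differs from $W$ only in the small balls.

For each $j\ge1$ a disc of $W$ has been replaced with a M\"obius band. Hence for $Y_0=\Pi$ and
$k=0,1$ we obtain $S^2$ and $\rl P_2$, immersed with one double point at the origin.

If $Y_0=\e H$, then in addition the two discs through the origin have been replaced with a
cylinder, and $X$ is embedded. By~\eqref{e.ends}, this cylinder is glued to the cylinder
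$a(s)e(\phi)$ by $\phi\mapsto\phi$ at one end and by $\phi\mapsto-\phi$ at the other. So $X$ is a
Klein bottle with $k$ cross-caps. The classification of smooth surfaces now gives the following.

\begin{prop}\label{p.top}
Every smooth closed surface $S$ has a smooth immersion $f:S\to\cx^2$ whose image is one of the sets
$T_g$, $g\ge1$, or one of the sets~\eqref{e.X}. If $S$ is $S^2$ or $\rl P_2$, then $f$ identifies
exactly one pair of points, antipodal in the case of $S^2$. Otherwise $f$ is an embedding.
\end{prop}

\section{Polynomial approximation on the local models}

For a compact set $K\subset\cx^2$, let $C(K)$ be the algebra of continuous complex functions on
$K$, and let $\cP(K)$ be the uniform closure of the holomorphic polynomials. The aim of this
section is the following statement.

\begin{prop}\label{p.loc}
If $K$ is a compact subset of $\Pi$, $H$ or $M$, then $\cP(K)=C(K)$.
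\end{prop}

We need Shilov's classical lemma (cf.~\cite{B}), whose proof we include. A {\it level set} of a
family of functions is a maximal set on which all of them are constant.

\begin{lemma}\label{l.S}
Let $K$ be compact, let $A\subset C(K)$ be a closed subalgebra containing the constants, and let
$\mathcal G\subset A$ be a family of real functions. If $A|_L$ is dense in $C(L)$ for every level
set $L$ of $\mathcal G$, then $A=C(K)$.
\end{lemma}

\begin{proof}
Let $\pi:K\to\rl^{\mathcal G}$ be the map whose components are the members of $\mathcal G$, and let
$Z=\pi(K)$. By the Stone--Weierstrass theorem, $u\circ\pi\in A$ for all $u\in C(Z)$. Let $F\in C(K)$
and $\delta>0$. For each $y\in Z$ choose $F_y\in A$ with $|F-F_y|<\delta$ on $\pi^{-1}(y)$. By
compactness this inequality persists on $\pi^{-1}(U_y)$ for some neighbourhood $U_y$ of $y$. If
$\{u_\nu\}$ is a partition of unity subordinate to a finite subcover $\{U_{y_\nu}\}$, then
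$\sum_\nu(u_\nu\circ\pi)F_{y_\nu}$ belongs to $A$ and is within $\delta$ of $F$.
\end{proof}

Call a compact set $E\subset\cx$ {\it thin} if it has empty interior and connected complement.
Lavrentiev's theorem \cite[p.~48]{Ga} says that polynomials are dense in $C(E)$ when $E$ is thin.
Compact subsets of thin sets are thin. So is every {\it forest} in the plane, that is, every
homeomorphic image of a finite graph without cycles; the complement is connected by Alexander
duality.

\begin{proof}[Proof of Proposition~\ref{p.loc}]
{\it Step 1: reduction to plane sets.} For a compact set $L\subset\cx^2$ we have the implication
\begin{equation}\label{e.thin}
z(L)\text{ and }w(L)\text{ are thin}\quad\Longrightarrow\quad\cP(L)=C(L).
\end{equation}
Indeed, Lavrentiev's theorem gives $\bar z,\bar w\in\cP(L)$, and the Stone--Weierstrass theorem
applies. This settles the case $K\subset\Pi$, where both projections lie in $\rl\cup i\rl$.

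Now let $K\subset Y$, where $Y$ is $H$ or $M$. On $Y$ the polynomial
$$
zw=|\gamma|^2\cos\phi\sin\phi
$$
is real. By Lemma~\ref{l.S} and~\eqref{e.thin}, it suffices to show that both projections of
$L=K\cap\{zw=c\}$ are thin for every $c\in\rl$.

\smallskip
\noindent{\it Step 2: the levels $c\ne0$.} The curves $\phi\in\frac\pi2\mathbb Z$, on which $zw=0$,
cut $Y$ into disjoint open strips $\rl\times J$, where $J$ is an interval of length $\pi/2$. There
are four strips in $H$ and two in $M$. Consider one on which $zw$ has the sign of $c$, and put
$h=|zw|$. We have
$$
|\gamma|^2=1+s^2\ \text{ on } H,\qquad |\gamma|^2=s^2+\beta(s)^2\cos^2\phi\ \text{ on } M .
$$
In view of~\eqref{e.beta}, $h(s,\phi)$ is even in $s$ and increases strictly to infinity for
$s\ge0$. Therefore the set $\{h=|c|\}$ in the strip is the union of two graphs $s=\pm\sigma(\phi)$.
Here $\sigma\ge0$ is continuous on $\{\phi\in J: h(0,\phi)\le|c|\}$ and vanishes exactly where
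$h(0,\phi)=|c|$.

The function $h(0,\phi)$ is $|\cos\phi\sin\phi|$ or $\beta(0)^2|\cos^3\phi\sin\phi|$. In either case,
as $\phi$ runs through $J$, it increases strictly from $0$ to a maximum $m$ and then decreases
strictly to $0$. So there are three possibilities.
\begin{itemize}
\item If $|c|>m$, the two graphs are disjoint open arcs.
\item If $|c|=m$, they are open arcs with exactly one common point.
\item If $|c|<m$, the domain of $\sigma$ consists of two half-open intervals. Over each of them the
two graphs join to form one open arc, and these two arcs are disjoint.
\end{itemize}
It follows that the compact set $L$ lies in a forest contained in the conic $\{zw=c\}$. Both $z$
and $w$ are injective on this conic, so $z(L)$ and $w(L)$ lie in plane forests and are thin.

\smallskip
\noindent{\it Step 3: the level $c=0$.} Since $\gamma$ can vanish only where $\cos\phi=0$, the set
$Y\cap\{zw=0\}$ is the union of the curves $\phi\in\frac\pi2\mathbb Z$. These are finitely many
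disjoint open arcs, each contained in a coordinate axis. The function $z$ is injective on the union
of the arcs in $\{w=0\}$ and vanishes on the others. Thus $z(L)$ lies in a finite union of disjoint
compact arcs together with the origin, and is thin. The same argument applies to $w(L)$.
\end{proof}

\section{Rational approximation on the closed surfaces}

For a compact set $X\subset\cx^2$, let $\cR(X)$ be the uniform closure of the quotients $P/Q$,
where $P$ and $Q$ are polynomials and $Q$ has no zeros on $X$. The next lemma is a form of the
Hartogs--Rosenthal theorem (see~\cite{Ga}), with the usual proof.

\begin{lemma}\label{l.HR}
Let $E\subset\cx$ be compact, and let $u\in C_c^\infty(\cx)$ satisfy $\partial u/\partial\bar\zeta=0$
almost everywhere on $E$. Then $u$ is a uniform limit on $E$ of rational functions with poles
off~$E$.
\end{lemma}

\begin{proof}
By the Cauchy--Green formula and the hypothesis,
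$$
u(\zeta)=\frac1\pi\int_{\cx\setminus E}\frac{\partial u}{\partial\bar\xi}(\xi)\,
\frac{dA(\xi)}{\zeta-\xi}.
$$
The area of $N_\delta=\{0<\dist(\cdot,E)<\delta\}$ tends to zero with $\delta$, and
$\int_{N_\delta}|\zeta-\xi|^{-1}dA(\xi)\le2\sqrt{\pi\,{\rm area}(N_\delta)}$ for all $\zeta$. So
omitting $N_\delta$ from the domain of integration causes a uniformly small error. The remaining
integral is a uniform limit on $E$ of Riemann sums, which are rational functions with poles
off~$E$.
\end{proof}

\begin{prop}\label{p.rat}
If $X$ is one of the sets $T_g$, $g\ge1$, or one of the sets~\eqref{e.X}, then $\cR(X)=C(X)$.
\end{prop}

\begin{proof}
The torus $T_1$ was treated in the introduction. On $T_g$, $g\ge2$, the polynomials $z$ and
$u=w^2-z^{g-1}-1$ have modulus one, so $\bar z=1/z$ and $\bar u=1/u$ belong to $\cR(T_g)$. Apply
Lemma~\ref{l.S} to the real and imaginary parts of $z$ and $u$. Each level set has at most two
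points, and $w$ separates them. Hence $\cR(T_g)=C(T_g)$.

Now let $X$ be given by~\eqref{e.X}. Then $q(X)$ is contained in
$E=\Gamma\cup D_0\cup\dots\cup D_k$. Let $\mathcal G$ be the family of all functions $u\circ q$ on
$X$, where $u\in C_c^\infty(\cx)$ is real and constant on each $D_j$. Since $\Gamma$ has area zero,
Lemma~\ref{l.HR} shows that $\mathcal G\subset\cR(X)$. The level sets $L$ of $\mathcal G$ are of two
kinds.

The first kind is $L=X\cap q^{-1}(D_j)=Y_j\cap V_j$. Up to a translation and a dilation, this is a
compact subset of $\Pi$, $H$ or $M$, so $\cP(L)=C(L)$ by Proposition~\ref{p.loc}.

The second kind is $L=W\cap q^{-1}(\zeta)$, where $\zeta\in\Gamma$ lies in none of the discs.
By~\eqref{e.fib}, both projections of $L$ lie in the line $\sqrt\zeta\,\rl$, so $\cP(L)=C(L)$
by~\eqref{e.thin}.

Lemma~\ref{l.S} now gives $\cR(X)=C(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.main}]
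Take $f$ from Proposition~\ref{p.top}. A continuous function on $S$ that is constant on the fibres
of $f$ descends to a continuous function on $f(S)$. By Proposition~\ref{p.rat}, it is therefore a
uniform limit of functions $R_n\circ f$ satisfying~(i).

(ii) Here $f$ is injective, so this applies to $F$ itself.

(iii) By the Borsuk--Ulam theorem, $F(x)=F(-x)$ for some $x\in S^2$. Let $\tau$ be a rotation taking
the poles to $\pm x$. Then $F\circ\tau$ is constant on the fibres of $f$.

(iv) The function $F$ is not injective: otherwise, by invariance of domain, its image would be both
open and compact in $\cx$. Choose $x\ne y$ with $F(x)=F(y)$. The diffeomorphisms of a connected
surface act transitively on pairs of distinct points, so some diffeomorphism $\tau$ takes the two
points identified by $f$ to $x$ and $y$. Again $F\circ\tau$ is constant on the fibres of $f$.
\end{proof}

\end{document}
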